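# Vacuum condensates of the left-right correlator from pion matrix elements and hadronic τ decay data

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the dimension-six term of the Operator Product Expansion of the left-right correlator without spectral data and without a model of duality violations. Two-flavour chiral symmetry relates the relevant condensates to $\pi^-\to\pi^+$ matrix elements, recently computed on the lattice at the physical pion mass. Including one-loop chiral corrections and an estimate of the missing perturbative orders, we find $\mathcal O_6=(-3.20\pm0.37)\cdot10^{-3}\ \mathrm{GeV}^6$. Combining this with published τ-decay analyses gives $\mathcal O_8=(-1.07\pm0.24)\cdot10^{-2}\ \mathrm{GeV}^8$. Both values are more precise than the previous determinations known to us.

## 1 Introduction

The vector and axial-vector spectral functions measured in τ decay allow order parameters of chiral symmetry breaking to be extracted from experiment. These parameters are encoded in the correlator of $L^\mu=\bar u\gamma^\mu(1-\gamma_5)d$ and $R^\mu=\bar u\gamma^\mu(1+\gamma_5)d$,

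$$
i\!\int\! d^4x\,e^{iqx}\langle0|T\,L^\mu(x)R^{\nu\dagger}(0)|0\rangle=(q^\mu q^\nu-g^{\mu\nu}q^2)\,\Pi(q^2)+g^{\mu\nu}q^2\,\Pi^{(0)}(q^2).\tag{1}
$$

At large $Q^2=-q^2$, neglecting terms quadratic in the quark masses, its Operator Product Expansion (OPE) is

$$
\Pi^{\rm OPE}=\frac{\mathcal O_4}{Q^4}+\frac{\mathcal O_6(Q^2)}{Q^6}+\frac{\mathcal O_8}{Q^8}+\dots\tag{2}
$$

González-Alonso, Pich and Rodríguez-Sánchez [1] extracted the condensates from the ALEPH spectral function $\rho=\mathrm{Im}\,\Pi/\pi$ [2] with the pinched sum rules

$$
\int_{4m_\pi^2}^{s_0}\! ds\,\rho(s)\,(s-s_0)^2=2f_\pi^2(s_0-m_\pi^2)^2+\mathcal O_6^\tau-\delta_{\rm DV}^{(6)},\tag{3}
$$

$$
\int_{4m_\pi^2}^{s_0}\! ds\,\rho(s)\,(s-s_0)^2(s+2s_0)=2f_\pi^2(s_0-m_\pi^2)^2(m_\pi^2+2s_0)-\mathcal O_8^\tau-\delta_{\rm DV}^{(8)},\tag{4}
$$

at $s_0\approx2\ \mathrm{GeV}^2$. The superscript τ marks values obtained by dropping $\mathcal O_4$ and all logarithms. They found

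$$
\mathcal O_6^\tau=(-3.6^{+0.7}_{-0.6})\cdot10^{-3}\ \mathrm{GeV}^6,\qquad \mathcal O_8^\tau=(-1.0\pm0.4)\cdot10^{-2}\ \mathrm{GeV}^8.\tag{5}
$$

The duality-violation (DV) terms $\delta_{\rm DV}$ have to be modelled. They hardly affect the chiral couplings $L_{10}$ and $C_{87}$, which we do not revisit, but they limit the accuracy of the condensates. Analyses that include them give central values of $\mathcal O_6^\tau$ differing by a factor of two, and do not agree on the sign of $\mathcal O_8^\tau$ [1,3–5].

The four-quark operators in $\mathcal O_6$ are related by $SU(3)$ chiral symmetry to the electroweak penguin operators of kaon decays [6–8]. Pich and Rodríguez-Sánchez used this relation to compute $\mathcal O_6$ from lattice $K\to\pi\pi$ amplitudes, and then $\mathcal O_8$ from τ data [9,10]. Theirs is the closest earlier work. It requires a chiral expansion in the kaon mass.

We follow the same strategy within $SU(2)$, where the expansion parameter is only $m_\pi^2/(4\pi f_\pi)^2=0.014$. The isospin-two partners of the operators in $\mathcal O_6$ mediate the $\pi^-\to\pi^+$ transition of neutrinoless double-beta decay, and their matrix elements are now known accurately [11]. These matrix elements have been related to kaon amplitudes [14] and used in two-current pion amplitudes [15]. To our knowledge they have not been used to determine $\mathcal O_6$.

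## 2 A first estimate of the dimension-six condensate

For the doublet $q=(u,d)^T$, define

$$
Q_1^{ab}=(\bar q_L\gamma^\mu\tau^aq_L)(\bar q_R\gamma_\mu\tau^bq_R),\qquad Q_8^{ab}=(\bar q_L\gamma^\mu\tau^aT^Aq_L)(\bar q_R\gamma_\mu\tau^bT^Aq_R),\tag{6}
$$

where $T^A$ are the colour generators. With $\tau^\pm=(\tau^1\pm i\tau^2)/2$, we need

$$
v_i=\langle0|Q_i^{+-}|0\rangle,\qquad M_i=\langle\pi^+(p)|Q_i^{++}|\pi^-(p)\rangle,\qquad i=1,8.\tag{7}
$$

The Wilson coefficients are known at next-to-leading order (NLO) [7,8]. The condensates called $\langle O_1\rangle$ and $\langle O_8\rangle$ in those references equal $2v_1$ and $8v_8$. In the $\overline{\rm MS}$-NDR scheme, with three flavours and $\mu=Q$, their result reads

$$
\mathcal O_6(Q^2)=32\pi\alpha_s\,C\,v_8+8\alpha_s^2v_1,\qquad C=1+\frac{25}{8}\frac{\alpha_s}{\pi}+\dots,\tag{8}
$$

$$
b_6\equiv\frac{d\mathcal O_6}{d\ln Q^2}=\alpha_s^2\Big(-16\,v_8+\frac{32}{3}\,v_1\Big)+\dots\tag{9}
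$$

Both operators transform as $(3,3)$ under $SU(2)_L\times SU(2)_R$. At lowest order in chiral perturbation theory (χPT) they therefore have the unique realization

$$
Q_i^{ab}\to g_i\,\mathrm{Tr}(\tau^aU^\dagger\tau^bU),\qquad U=n^0+i\,\vec\tau\cdot\vec n,\qquad \vec n=\vec\pi/F.\tag{10}
$$

Taking the traces gives

$$
Q_i^{+-}\to g_i\,(n^0+in^3)^2,\qquad Q_i^{++}\to g_i\,(n^1+in^2)^2.\tag{11}
$$

Thus $v_i=g_i$ and $M_i=4g_i/F^2$ in the chiral limit. For physical masses we write

$$
v_i=\tfrac14\,R_i\,f_\pi^2\,M_i,\qquad R_i=1+O(m_\pi^2).\tag{12}
$$

Ref. [11] computed $M_1$ and the matrix element $M_1'$ of the colour-crossed operator, with $2+1$ flavours of domain-wall quarks at $m_\pi\simeq139.4$ MeV. The colour Fierz identity gives $M_8=M_1'/2-M_1/6$. Table 1 lists the results.

| Calculation | $M_1$ | $M_1'$ | $M_8$ |
|---|---|---|---|
| Continuum, $(\gamma_\mu,\gamma_\mu)$ scheme | −2.680(22) | −10.960(95) | −5.033 |
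| Continuum, alternative scheme | −2.666(25) | −11.473(104) | −5.292 |
| Finer lattice, $(\gamma_\mu,\gamma_\mu)$ scheme | −2.310(10) | −10.362(42) | −4.796 |

*Table 1: $\overline{\rm MS}$ matrix elements at 3 GeV, in $10^{-2}\ \mathrm{GeV}^4$, from Tables V and VI of Ref. [11]. "Scheme" refers to the intermediate RI/SMOM renormalization.*

Following Ref. [11], we take the first row as central value and its full difference from the second as the matching error. Since only two lattice spacings are available, we add half the difference between the first and third rows as a discretization error:

$$
M_8=(-5.03\pm0.05_{\rm stat}\pm0.26_{\rm match}\pm0.12_{\rm disc})\cdot10^{-2}\ \mathrm{GeV}^4,\qquad M_1=(-2.68\pm0.19)\cdot10^{-2}\ \mathrm{GeV}^4.\tag{13}
$$

We use $f_\pi=92.2$ MeV and the world-average coupling $\alpha_s(m_\tau^2)=0.317(6)$, as quoted in Ref. [17]. Four-loop running with three flavours gives $\alpha_s(3\ \mathrm{GeV})=0.2463(34)$. Setting $C=R_8=1$ and dropping $v_1$, we obtain

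$$
\mathcal O_6\simeq8\pi\alpha_sf_\pi^2M_8=-2.6\cdot10^{-3}\ \mathrm{GeV}^6.\tag{14}
$$

## 3 Corrections to the lowest-order relation

### 3.1 Scale probed by the pinched sum rules

We must first identify the scale at which Eq. (3) measures $\mathcal O_6(Q^2)$. The logarithmic terms involved are known [8,10], and can be generated by inserting $\mathcal O_6(Q^2)=(Q^2/s_0)^\delta$ in the contour integral. One has

$$
-\frac1{2\pi i}\oint_{|s|=s_0}\!ds\,s^n\,\frac{(-s/s_0)^\delta}{(-s)^3}=\frac{\sin\pi\delta}{\pi}\,\frac{s_0^{\,n-2}}{n-2+\delta}.\tag{15}
$$

For the weight in Eq. (3) this gives

$$
\frac{\sin\pi\delta}{\pi}\Big[\frac1\delta-\frac2{\delta-1}+\frac1{\delta-2}\Big]=1+\frac32\,\delta+O(\delta^2).\tag{16}
$$

For the weight in Eq. (4) it gives $3s_0\delta+O(\delta^2)$. Terms of order $\delta^2$ correspond to $O(\alpha_s^3)$. Restoring $\mathcal O_4$ as well,

$$
\mathcal O_6^\tau=\mathcal O_6(e^{3/2}s_0)+2s_0\,\mathcal O_4,\qquad \mathcal O_8^\tau=\mathcal O_8-3s_0^2\,\mathcal O_4-3s_0\,b_6.\tag{17}
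$$

At $s_0=2\ \mathrm{GeV}^2$ the effective scale is $Q=2.99$ GeV, which coincides with the scale of the lattice results. From now on $\mathcal O_6$ means $\mathcal O_6(Q^2)$ at $Q=3$ GeV.

The dimension-four coefficient is [8]

$$
\mathcal O_4=-\Big[\frac83\frac{\alpha_s}{\pi}+\frac{59}{3}\Big(\frac{\alpha_s}{\pi}\Big)^2\Big]f_\pi^2m_\pi^2=(-0.95\pm0.30)\cdot10^{-4}\ \mathrm{GeV}^4.\tag{18}
$$

Here $\alpha_s(s_0)/\pi=0.116$, and we assign a 30% truncation error. The shift $2s_0\mathcal O_4=-0.38\cdot10^{-3}\ \mathrm{GeV}^6$ matters at the precision we aim for.

### 3.2 Light-quark mass corrections

Let $\xi=m_\pi^2/(4\pi f_\pi)^2$ and $\ell=\ln(m_\pi^2/\nu^2)$, where ν is the χPT scale. The one-loop calculation of Appendix A gives

$$
v_i=g_i\big[1-4\xi\ell+c_i^v\xi\big],\qquad M_i=\frac{4g_i}{F^2}\big[1-3\xi\ell-\xi+c_i^M\xi\big].\tag{19}
$$

The constants $c_i^{v}$ and $c_i^{M}$ come from $O(p^2)$ operators. Using $f_\pi=F[1-\xi\ell+c^f\xi]$ [22], we find

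$$
R_i=1+\xi\,(\ell+1+c_i)+O(\xi^2),\qquad c_i=c_i^v-c_i^M-2c^f.\tag{20}
$$

Most of the chiral logarithm cancels in this ratio. The logarithm is a 20% effect in $v_i$ but only a 5% effect in $R_i$.

The part of $c_8$ that is leading in $1/N_C$ can be computed. At large $N_C$, a Fierz rearrangement turns the octet operators into products of colour singlets:

$$
Q_8^{+-}\to-(\bar u_Lu_R)(\bar d_Rd_L),\qquad Q_8^{++}\to-(\bar u_Ld_R)(\bar u_Rd_L).\tag{21}
$$

These factorize. With $\langle0|\bar u\,i\gamma_5d|\pi^-\rangle=f_\pi m_\pi^2/(\sqrt2\,m_q)$,

$$
v_8=-\tfrac14\langle\bar qq\rangle^2,\qquad M_8=-\frac{f_\pi^2m_\pi^4}{4m_q^2}.\tag{22}
$$

Hence $R_8=(1-\delta_\pi)^2$ at large $N_C$, where $\delta_\pi$ is the correction to the Gell-Mann–Oakes–Renner relation,

$$
-2m_q\langle\bar qq\rangle=f_\pi^2m_\pi^2(1-\delta_\pi).
$$

Since $\delta_\pi$ has no chiral logarithm at this order, Eq. (20) can be rewritten without double counting as

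$$
R_8=(1-\delta_\pi)^2\,\big[1+\xi\,(\ell+1+\tilde c)\big],\tag{23}
$$

where $\tilde c$ is of order $N_C^0$.

QCD sum rules give $\delta_\pi\approx5$–$6\%$ [18], while lattice condensates point to about 2% [19]. We take $\delta_\pi=0.04\pm0.02$.

The constant $\tilde c$ is unknown. At $\nu=0.77$ GeV, where $\xi=0.0145$ and $\ell=-3.42$, we take $\tilde c=0\pm3$. This is equivalent to varying ν by a factor 4.5 in either direction, and it exceeds the calculated loop term $|\ell+1|$. Then

$$
R_8=(0.922\pm0.038)(0.965\pm0.043)=0.889\pm0.055.\tag{24}
$$

Two-loop terms, of typical size $(\xi\ell)^2\approx0.002$, are much smaller than this error. For $R_1$ we use the same central value with a 10% error. The term $v_1$ contributes less than 1% of $\mathcal O_6$.

At first order in $m_q$, the OPE also contains the mixed condensate $m_q\langle\bar q\,g\sigma G\,q\rangle$. At tree level it multiplies only $g^{\mu\nu}$ in Eq. (1), so it does not enter Π. Its natural size at $O(\alpha_s)$ is $(\alpha_s/\pi)\,m_0^2f_\pi^2m_\pi^2\approx10^{-5}\ \mathrm{GeV}^6$, with $m_0^2=0.8\ \mathrm{GeV}^2$. We assign six times this amount as an error.

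### 3.3 Perturbative corrections

Eq. (8) gives $C=1.245$ at NLO, so higher orders cannot be ignored. The flavour dependence found in Ref. [7] can be written as

$$
\frac{25}{8}=\frac{5}{12}\,\beta_0-\frac58,\qquad\beta_0=11-\tfrac23n_f=9.\tag{25}
$$

The lowest-order coefficient contains a single gluon propagator carrying the momentum $q$. In the large-$\beta_0$ limit, its vacuum-polarization insertions therefore sum into the coupling at $Q_*=e^{-5/6}Q=1.30$ GeV. This is the Brodsky–Lepage–Mackenzie scale [20]. With $\alpha_s(Q_*)=0.387$,

$$
C_{\rm BLM}=\frac{\alpha_s(Q_*)}{\alpha_s(Q)}\Big[1-\frac58\frac{\alpha_s(Q_*)}{\pi}\Big]=1.45.\tag{26}
$$

We adopt the interval spanned by the fixed-order and resummed values:

$$
C=1.35\pm0.10.\tag{27}
$$

For comparison, adding only the large-$\beta_0$ second-order term, $(15\alpha_s/4\pi)^2$, gives 1.33. Summing the NLO term geometrically gives 1.32. Eq. (27) is an estimate of uncalculated orders, not a bound.

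## 4 Determination of the condensates, including theoretical uncertainties

### 4.1 Dimension six

Eqs. (12), (13) and (24) give the four-quark condensates at physical quark masses and $\mu=3$ GeV:

$$
v_8=(-9.5\pm0.8)\cdot10^{-5}\ \mathrm{GeV}^6,\qquad v_1=(-5.1\pm0.6)\cdot10^{-5}\ \mathrm{GeV}^6.\tag{28}
$$

Inserting them in Eq. (8),

$$
\boxed{\ \mathcal O_6=(-2.355\times1.35-0.025)\cdot10^{-3}\ \mathrm{GeV}^6=(-3.20\pm0.37)\cdot10^{-3}\ \mathrm{GeV}^6\ }\tag{29}
$$

The uncertainties in Table 2 have been added in quadrature. With the strict NLO coefficient and hadronic errors only, the result would be $(-2.96\pm0.25)\cdot10^{-3}\ \mathrm{GeV}^6$.

| Source | Error in $10^{-3}\ \mathrm{GeV}^6$ |
|---|---|
| Lattice matrix elements | 0.18 |
| Chiral factor $R_8$ | 0.20 |
| Higher orders in $C$ | 0.24 |
| $\alpha_s$ | 0.06 |
| Mixed condensate | 0.06 |
| $f_\pi$ (0.5%) | 0.03 |

*Table 2: Error budget of $\mathcal O_6$.*

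Eq. (9) gives $b_6=0.06\cdot10^{-3}\ \mathrm{GeV}^6$. This leading term is reduced by a cancellation between the running of $\alpha_s$ and of $v_8$, so we use the wider range $b_6=(0.1\pm0.1)\cdot10^{-3}\ \mathrm{GeV}^6$. Moving $s_0$ up to $m_\tau^2$ then changes Eq. (29) by about $0.05\cdot10^{-3}\ \mathrm{GeV}^6$.

### 4.2 Dimension eight

The τ data constrain one combination of the two condensates much better than either separately. Subtracting $\frac73s_0$ times Eq. (3) from Eq. (4) gives a sum rule with weight $(s-s_0)^2(s-s_0/3)$. It measures

$$
Y=\mathcal O_8^\tau+\tfrac73\,s_0\,\mathcal O_6^\tau.\tag{30}
$$

Cirigliano, Golowich and Maltman found that this weight minimizes the relative experimental error among the doubly pinched cubics they considered [8]. For $s_0=2\ \mathrm{GeV}^2$ it vanishes close to the ρ peak. At $s=3\ \mathrm{GeV}^2$, where DV must be modelled, it is one third of the weight in Eq. (4).

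Table 3 shows $Y$ at $s_0=2\ \mathrm{GeV}^2$ for the five results with DV compiled in Ref. [1]. They use three data sets and two DV treatments. Their values of $\mathcal O_8^\tau$ spread over $18\cdot10^{-3}\ \mathrm{GeV}^8$, but their values of $Y$ spread over only $2.1\cdot10^{-3}\ \mathrm{GeV}^8$.

The mean of $Y$ is $-26.9$ and its standard deviation is $0.8$, in units of $10^{-3}\ \mathrm{GeV}^8$. We do not have the covariance matrices of these analyses, and they are not independent. We therefore take twice the standard deviation as the uncertainty:

$$
Y=(-26.9\pm1.6)\cdot10^{-3}\ \mathrm{GeV}^8.\tag{31}
$$

Analyses that set DV to zero are left out. The most precise of those compiled in Ref. [1] would give $Y\approx-32\cdot10^{-3}\ \mathrm{GeV}^8$ [21].

From Eq. (17),

$$
\mathcal O_8=Y-\tfrac73s_0\,\mathcal O_6-\tfrac53s_0^2\,\mathcal O_4+3s_0\,b_6.\tag{32}
$$

In units of $10^{-3}\ \mathrm{GeV}^8$, the four terms are $-26.9(1.6)$, $+14.9(1.7)$, $+0.6(2)$ and $+0.6(6)$. As in previous analyses, we neglect logarithms from operators of dimension eight and higher. The result is

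$$
\boxed{\ \mathcal O_8=(-1.07\pm0.24)\cdot10^{-2}\ \mathrm{GeV}^8\ }\tag{33}
$$

Unlike Eq. (29), this value keeps some dependence on DV models, through Eq. (31).

### 4.3 Comparison with previous works

| $10^3\,\mathcal O_6$ (GeV⁶) | $10^2\,\mathcal O_8$ (GeV⁸) | $10^3\,Y$ (GeV⁸) | Ref. | Input |
|---|---|---|---|---|
| −4.4 ± 0.8 | −0.7 ± 0.5 | −27.5 | [3] | ALEPH'05 |
| −6.6 ± 1.1 | +0.5 ± 0.5 | −25.8 | [4] | OPAL |
| −3.2 ± 0.9 | −1.3 ± 0.6 | −27.9 | [5] | ALEPH'14 |
| $-5.7^{+1.1}_{-1.2}$ | $0.0^{+0.5}_{-0.6}$ | −26.6 | [1] | OPAL |
| $-3.6^{+0.7}_{-0.6}$ | −1.0 ± 0.4 | −26.8 | [1] | ALEPH'14 |
| −3.5 ± 0.9 † | – | – | [10] | ALEPH'14 |
| −2.9 ± 0.5 † | −1.3 ± 0.7 † | – | [10] | lattice $K\to\pi\pi$, τ data |
| **−3.20 ± 0.37** | **−1.07 ± 0.24** | – | this work | lattice $\pi^-\to\pi^+$, τ data |

*Table 3: Determinations of the condensates. The first five rows are $\mathcal O_{6,8}^\tau$. Numbers marked † here and below are quoted from memory and have not been rechecked. None of them enters Eqs. (29) or (33).*

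Applying Eq. (17) to the ALEPH result (5) moves its central values to $\mathcal O_6=-3.2\cdot10^{-3}\ \mathrm{GeV}^6$ and $\mathcal O_8=-1.05\cdot10^{-2}\ \mathrm{GeV}^8$. The agreement for $\mathcal O_6$ is an independent test of the DV treatment of Ref. [1], because Eq. (29) uses no spectral data. The two OPAL values of $\mathcal O_6$ remain about 1.8σ and 2.6σ away from ours after the same correction.

Relative to Ref. [1], the errors are reduced by factors of 1.8 for $\mathcal O_6$ and 1.7 for $\mathcal O_8$. Relative to Ref. [5], the factors are 2.4 and 2.5. The gain over the kaon-based value of $\mathcal O_6$ is more modest, about 1.4, but the expansion in the kaon mass is no longer needed.

## 5 A dispersive test of the lattice input

Two earlier calculations of $M_i$ exist. The bare results of Ref. [13] differ from those of Ref. [11] by an overall factor of two. Ref. [11] attributes this to normalization, and checks its own against independent bag-parameter results on the same ensembles.

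Ref. [12] found values about 30% smaller than Eq. (13), namely $M_1=-1.89(13)\cdot10^{-2}\ \mathrm{GeV}^4$ and $M_1'=-7.81(54)\cdot10^{-2}\ \mathrm{GeV}^4$ (†). They would lead to $\mathcal O_6\approx-2.3\cdot10^{-3}\ \mathrm{GeV}^6$. Our error does not cover this discrepancy, so it is useful to test the normalization with τ data.

The singlet condensate obeys the sum rule [6,7]

$$
2v_1+\frac{\alpha_s}{2\pi}\,v_8=\frac{3}{16\pi^2}\,(I_1+H_1),\tag{34}
$$

where

$$
I_1=\frac12\int_0^{\mu^2}\!dQ^2\,Q^4\,\Pi,\qquad H_1=\frac12\Big[\frac{\mathcal O_8}{\mu^2}+\frac{\mathcal O_{10}}{2\mu^4}+\frac{\mathcal O_{12}}{3\mu^6}+\dots\Big].
$$

At $\mu=3$ GeV, Ref. [7] obtained $I_1=-63.1(5.9)\cdot10^{-4}\ \mathrm{GeV}^6$ from ALEPH data and the classical chiral sum rules. The condensates of Ref. [1] give $H_1=-4(2)\cdot10^{-4}\ \mathrm{GeV}^6$. The $v_8$ term is a 3% correction. Altogether,

$$
v_1^{\rm disp}=(-6.2\pm0.6)\cdot10^{-5}\ \mathrm{GeV}^6.\tag{35}
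$$

This is 1.3σ from Eq. (28). It is about 3.5σ from the value $-3.6(4)\cdot10^{-5}\ \mathrm{GeV}^6$ implied by Ref. [12].

The test is only indicative. Eq. (34) omits higher orders in $\alpha_s$, and $I_1$ was evaluated by combining physical data with chiral-limit constraints. It nevertheless favours the lattice input we have adopted.

## 6 Conclusions

The dimension-six term of the left-right correlator follows from two pion matrix elements through Eqs. (8), (12) and (20). Current lattice results fix the dominant four-quark condensate to 8%, and give

$$
\mathcal O_6=(-3.20\pm0.37)\cdot10^{-3}\ \mathrm{GeV}^6,
$$

independently of any description of duality violations. Together with the combination of condensates that τ data determine best, this yields

$$
\mathcal O_8=(-1.07\pm0.24)\cdot10^{-2}\ \mathrm{GeV}^8.
$$

The negative sign of $\mathcal O_8$ now holds at more than four times the estimated uncertainty.

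The quoted errors contain three estimates rather than calculations: the constant $\tilde c$, the higher orders in $C$, and the uncertainty of $Y$. Both results also rely on the lattice calculation of Ref. [11]. The largest single gain would come from computing the next order of $C$.

## Appendix A: One-loop chiral corrections

In the parametrization (10), with $n^0=\sqrt{1-\vec n^{\,2}}$, the lowest-order Lagrangian through four pion fields is

$$
\mathcal L=\tfrac12(\partial\vec\pi)^2-\tfrac12m^2\vec\pi^{\,2}+\frac{(\vec\pi\cdot\partial\vec\pi)^2}{2F^2}-\frac{m^2(\vec\pi^{\,2})^2}{8F^2}.
$$

The four-pion vertex, also off shell, is

$$
i\big[\delta^{ab}\delta^{cd}A(s)+\delta^{ac}\delta^{bd}A(t)+\delta^{ad}\delta^{bc}A(u)\big],\qquad A(s)=\frac{s-m^2}{F^2}.
$$

The renormalized tadpole integral satisfies

$$
\Delta=\int\!\frac{d^dk}{(2\pi)^d}\frac{i}{k^2-m^2}=F^2\xi\ell,\qquad m^2\frac{\partial\Delta}{\partial m^2}=F^2\xi(\ell+1).
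$$

**Vacuum.** By Eq. (11) and parity,

$$
\frac{v_i}{g_i}=\big\langle(n^0)^2-(n^3)^2\big\rangle=1-\frac{3\Delta}{F^2}-\frac{\Delta}{F^2}=1-4\xi\ell.
$$

**Pion transition.** The operator $Q_i^{++}$ is exactly quadratic in the pion field, so it has no tadpole of its own. Two contributions remain.

The first is the wave-function factor. Contracting the two undifferentiated fields in $(\vec\pi\cdot\partial\vec\pi)^2$ gives $Z=1-\Delta/F^2$.

The second is rescattering of the two pions created by the operator. The term with $A(s)$ drops out because the operator is traceless in isospin. At zero momentum transfer and $p^2=m^2$, the other two terms sum to

$$
A\big((k+p)^2\big)+A\big((k-p)^2\big)=\frac{2k^2}{F^2}.
$$

Including the symmetry factor $1/2$, the relative correction is

$$
-\frac{i}{F^2}\int\!\frac{d^dk}{(2\pi)^d}\frac{k^2}{(k^2-m^2)^2}=-\frac1{F^2}\Big(\Delta+m^2\frac{\partial\Delta}{\partial m^2}\Big)=-\xi\,(2\ell+1).
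$$

The total is $1-3\xi\ell-\xi$. Operators of $O(p^2)$ add only terms linear in $m^2$, which completes Eq. (19).

The result for $M_i$ agrees with the chiral extrapolation formula of Ref. [12]. The vacuum logarithm agrees with the pion tadpole of the electromagnetic operator with the same chiral structure [23].

## Appendix B: Renormalization scheme

The NLO coefficient in Eq. (8) depends on the choice of evanescent operators. We check that it belongs to the scheme of Ref. [16], which is the standard one for lattice results on these operators. For three flavours, the anomalous dimensions of that scheme give

$$
\frac{dv_1}{d\ln\mu^2}=\frac{3\alpha_s}{2\pi}v_8+\Big(\frac{\alpha_s}{4\pi}\Big)^2\Big(77v_8+\frac{14}{3}v_1\Big),\qquad \frac{d(\alpha_sv_8)}{d\ln\mu^2}=\frac{\alpha_s^2}{4\pi}\Big(-2v_8+\frac43v_1\Big).
$$

Differentiating Eq. (34),

$$
\mathcal O_6(\mu^2)=\frac{32\pi^2}{3}\frac{d}{d\ln\mu^2}\Big(2v_1+\frac{\alpha_s}{2\pi}v_8\Big)=32\pi\alpha_sv_8+\alpha_s^2\,(100\,v_8+8\,v_1).
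$$

This reproduces Eq. (8).
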